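\documentclass{amsart}
\usepackage{amssymb,amsfonts,booktabs,hyperref}
\newcommand{\Z}{\mathbb Z}\newcommand{\Q}{\mathbb Q}\newcommand{\F}{\mathbb F}
\newcommand{\bS}{\mathbb S}\newcommand{\fN}{\mathfrak N}
\newcommand{\cR}{\mathcal R}\newcommand{\cX}{\mathcal X}
\newcommand{\cM}{\mathcal M}\newcommand{\cN}{\mathcal N}
\newcommand{\Fil}{\mathrm{Fil}}\newcommand{\df}{\operatorname{def}}
\newcommand{\tp}{\tilde p}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\makeatletter\let\c@equation\c@theorem\makeatother
\numberwithin{equation}{section}

\begin{document}
\title[The reduced ring for cyclic groups of odd order]{The reduced ring of the $RO(G)$-graded stable stems for cyclic groups of odd order}
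\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the $RO(G)$-graded equivariant stable stems modulo nilpotent elements, in all degrees, for every cyclic group $G$ of odd order. The answer is the ring of degree functions satisfying explicit congruences from $K$-theory. The same holds at an odd prime $p$ for every finite group with cyclic Sylow $p$-subgroups, and it fails for $C_3\times C_3$.
\end{abstract}
\maketitle

\section{Introduction}
By Nishida's theorem, all that remains of a classical stable map of spheres modulo nilpotents is its degree. For a finite group $G$, let $\fN_G$ be the nilradical of the $RO(G)$-graded stable stems $\pi_\star^G$. An element of the reduced ring
\[\pi_\star^G/\fN_G\]
is determined by its degrees on the fixed points of the subgroups of $G$, and these degrees multiply pointwise. To describe the ring is therefore to decide which lists of degrees occur.

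For $G=C_2$, Belmont, Xu and Zhang \cite{BXZ} gave a presentation, building on Landweber \cite{La}. Iriye \cite{I2} proved the analogue of Landweber's theorem for $C_p$, and Crabb \cite{Cr} studied $C_2$ and $C_4$. Balderrama, Hou and Zhang \cite{BHZ} showed that $K$-theory detects the reduced ring of $C_{p^n}$ in the degrees of actual representations, and computed it in the degrees that are multiples of a faithful character. Degrees whose fixed dimensions are all nonpositive were studied by tom Dieck and Petrie \cite{tDP}, among others.

We treat all virtual degrees for all cyclic groups of odd order. The argument of \cite{BHZ} applies the Adams conjecture to $G$-spaces, and a virtual representation sphere is not a space. We use Adams filtration instead, as Stolz \cite{St} and Meyer \cite{Me} did for maps from projective and lens spaces to spheres. The new difficulty is that passing from $C_{p^n}$ to $C_{p^{n+1}}$ loses some filtration, and $n$ is unbounded. We show that inflation makes up this loss at each step.

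\subsection{Main theorems}
An element $x\in\pi_\alpha^G\otimes\Q$ is a family of rational numbers $\deg_H(x)$, $H\le G$, which vanish unless $\dim\alpha^H=0$ and which are conjugation invariant when orientations are taken into account \cite{GQ}.

Let $C=H/N$ be a subquotient of $G$ which is cyclic of odd order. If $\dim\alpha^N$ is even, choose a complex virtual representation $\beta$ of $C$ with realification $\alpha^N$. It orients all fixed sets, and we put
\[
\chi_C(x)(g)=\frac{\deg_{\langle g\rangle N}(x)}{\det(1-g\mid\beta-\beta^g)},\qquad g\in C .
\]
Another choice of $\beta$ multiplies this function by a unit of $R(C)$. If $\dim\alpha^N$ is odd, put $\chi_C(x)=0$.

\begin{theorem}\label{thm:main}
Let $G$ be a cyclic group of odd order, or more generally a group of odd order with cyclic Sylow subgroups. Then $\pi_\star^G/\fN_G$ is the graded subring of $\pi_\star^G\otimes\Q$ consisting of those $x$ for which $\chi_C(x)$ is a virtual character for every cyclic subquotient $C$ of $G$.
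\end{theorem}

\begin{theorem}\label{thm:local}
Let $p$ be odd and let $G$ be a finite group with cyclic Sylow $p$-subgroups. Then $x\in\pi_\alpha^G\otimes\Q$ lies in $(\pi_\star^G/\fN_G)_{(p)}$ if and only if $\chi_C(x)\in R(C)_{(p)}$ for every subquotient $C$ of order $p^n$, $n\geq0$.
\end{theorem}

The necessity of such congruences is classical \cite{tDP,tD}; the content is their sufficiency. They can often be solved in closed form.

\begin{corollary}\label{cor:formula}
Let $p$ be odd, $G=C_{p^n}$, $\alpha\in RO(G)$ and $m_i=\frac12\dim\alpha^{C_{p^i}}$. Suppose that $m_n=0$ and $m_i\neq0$ for $i<n$. Then the image of $\deg_G\colon\pi_\alpha^G\to\Z$ is $p^c\Z$, where $c\geq0$ is the least integer with
\[(p-1)c\ \geq\ 1+\sum_{j=i}^{n-1}(m_j-m_{j+1})\,p^{j+1-n}\qquad\text{for all }0\le i<n.\]
\end{corollary}

The hypothesis on Sylow subgroups cannot be dropped.

\begin{theorem}\label{thm:counter}
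Let $G=C_3\times C_3$ and let $\alpha$ be seven times the reduced real regular representation. The element of $\pi^G_\alpha\otimes\Q\cong\Q$ with $\deg_G=81$ satisfies all the congruences of Theorem \ref{thm:main}, but does not come from $\pi_\alpha^G$.
\end{theorem}

\subsection{Notation}$\ $\\
$p$: an odd prime, with $q=2p-2$ and $p$-adic valuation $v$.\\
$L$: the standard character of the circle and of its subgroups. As an exponent of $\tau$, the letter $L$ denotes an integer or $\infty$.\\
$\ell$: the Adams summand of $p$-complete connective $K$-theory.\\
$\nu X$: the $\F_p$-synthetic analogue of $X$.\\
$\bS$: the analogue of the $p$-complete sphere, over which we work.\\
$\pi_{n,f}$: synthetic homotopy in stem $n$ and Adams filtration $f$.\\
$\tau\in\pi_{0,-1}\bS$ and $\tp\in\pi_{0,1}\bS$: the usual elements, with $p=\tau\tp$.

\subsection{Organization}
Section \ref{sec:prelim} reduces to cyclic $p$-groups and introduces the modules we use. Section \ref{sec:line} compares them with $K$-theory near the Adams vanishing line. Section \ref{sec:inflation} contains the estimate for inflation, and Section \ref{sec:thom} applies it to multiples of Thom classes. The main theorems are proved in Section \ref{sec:proofs}. Section \ref{sec:remarks} discusses codegrees and the prime $2$.

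\section{Notation and preliminaries}\label{sec:prelim}

\subsection{Prior results}
The groups $\pi_\alpha^G$ are finitely generated, and $\fN_G$ is the torsion ideal \cite{I1}. If $G$ is a $p$-group, the Segal conjecture \cite{Ca} identifies $\pi_\alpha^G\otimes\Z_p$ with the $p$-complete stable cohomotopy $\pi^0(BG^\alpha)$ of the Thom spectrum. The following reduction is standard, and also holds for $p=2$.

\begin{lemma}\label{lem:reduce}
An element $x\in\pi_\alpha^G\otimes\Q$ is $p$-locally integral if its image in $\pi^{H/N}_{\alpha^N}\otimes\Q$ is so for every subquotient $H/N$ of $p$-power order.
\end{lemma}
\begin{proof}
We use Dress's description of the idempotents and prime ideals of the Burnside ring \cite{tD}. Let $N\le G$ be $p$-perfect, and let $H/N$ be a Sylow $p$-subgroup of $N_G(N)/N$. Let $\epsilon_N\in A(H)_{(p)}$ be the idempotent supported on the subgroups containing $N$. Geometric fixed points identify $\epsilon_N(\pi_\alpha^H)_{(p)}$ with $(\pi_{\alpha^N}^{H/N})_{(p)}$. Hence $\mathrm{tr}_H^G(\epsilon_N)\,x=\mathrm{tr}_H^G(\epsilon_N\,\mathrm{res}\,x)$ is integral. The mark of $\mathrm{tr}_H^G(\epsilon_N)$ at $N$ is $[N_G(N):H]$, a unit. So as $N$ varies, these elements generate the unit ideal of $A(G)_{(p)}$.
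\end{proof}

From \cite{P} and \cite[\S9 and Appendix A]{BHS} we use the following facts. The functor $\nu$ is symmetric monoidal and preserves cofiber sequences that are short exact in homology. The groups $\pi_{*,*}(\nu X/\tau)$ form the Adams $E_2$-page. A class there lifts to $\nu X/\tau^b$ if and only if it survives $d_2,\dots,d_b$, and a $d_2$-boundary lifts to a class of $\nu X$ killed by $\tau$. For $f\le0$ we have $\pi_{n,f}\nu X=\pi_nX$. Finally, $\tau^L$ annihilates the homotopy of any $\cX/\tau^L$.

We say that a class of filtration $f_0$ \emph{can be raised to} $f\geq f_0$ if it is divisible by $\tau^{f-f_0}$. Equivalently, it vanishes modulo $\tau^{f-f_0}$.

\subsection{Some elements in the cohomotopy of Thom spectra}
Let $B=K(\Z_p,2)_{h\mu_{p-1}}$, and let $\varphi\colon B\to B$ be induced by multiplication by $p$. We also write $\varphi$ for pullback along this map, which plays the role of inflation. Let $\lambda_0$ be the fiberwise suspension of $B\mu_{p-1}\to B$, and put $\lambda_i=\varphi^i\lambda_0$. Over $\mathbb CP^\infty$, the fibration $\lambda_i$ becomes the $p$-completed sphere of $L^{p^i}$.

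For $\xi=\sum b_i\lambda_i$ put $m_i(\xi)=\sum_{j\geq i}b_j$, and call $m_0(\xi)$ the rank. The $p$-completed Thom spectrum $B^\xi$ is a summand of $(\mathbb CP^\infty)^\xi$. It has one cell of dimension $qj$, called \emph{cell $j$}, for each $j\geq m_0(\xi)/(p-1)$.

The objects $\cR^\xi=\mathrm{Hom}(\nu B^\xi,\bS)$ form a commutative algebra $\cR$ graded by these twists, with an endomorphism $\varphi$. Let $a\in\pi_{0,0}\cR^{-\lambda_0}$ be the Euler class. The $p$th power map $S^{\lambda_0}\to S^{\lambda_1}$ is zero in mod $p$ homology, so it equals $\tau\phi_1$ for some $\phi_1\in\pi_{0,1}\cR^{\lambda_0-\lambda_1}$. Put $\phi_{i+1}=\varphi(\phi_i)$ and $A=a^{p-1}$. Then
\begin{equation}\label{eq:frob}
\varphi(a)=\tau\phi_1a,\qquad \varphi(A)=\tau^{p-1}\phi_1^{p-1}A .
\end{equation}

For a product $\psi$ of $r$ factors, each $\tp$ or some $\phi_i$, define the $\cR$-module
\[\cX_\psi=\Sigma^{0,1-r}\cR/\psi .\]
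We index it by the twist $\xi$ of the source of $\psi$. With these conventions, if $\psi'$ divides $\psi$, then multiplication by $\psi/\psi'$ gives a map $\iota\colon\cX_{\psi'}\to\cX_\psi$ preserving twist and filtration. There is also a semilinear map $\varphi\colon\cX_\psi\to\cX_{\varphi\psi}$.

Put $\cR_\Q^\xi=\mathrm{Hom}(\nu B^\xi,\bS[\tp^{-1}])$ and $\cX_\infty=\Sigma^{0,1}\cR_\Q/\cR$. We have $\pi_{*,*}\bS[\tp^{-1}]=\Z_p[\tp^{\pm1}]$. So for $\xi$ of rank zero, $\pi_{0,*}\cR_\Q^\xi$ is free over this ring on a class $U_\xi$ restricting to $1$ on cell $0$. These classes are multiplicative and compatible with $\varphi$, and $\phi_i$ maps to the unit $\tp\,U_{\lambda_{i-1}-\lambda_i}$. Thus there are cofiber sequences
\begin{equation}\label{eq:infty}
\cX_\psi\to\cX_\infty\xrightarrow{\psi}\Sigma^{0,-r}\cX_\infty .
\end{equation}

Let $\cX$ be one of these modules, and fix $\xi$ modulo $\lambda_0$. Write $\cX[j,\infty]$ for the component of rank $(p-1)j$, and $\cX[j,K]$ for the cofiber of
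\[A^{K+1-j}\colon\cX[K+1,\infty]\to\cX[j,\infty].\]
It involves the cells $j,\dots,K$. For finite $K$ we have $\cX_\infty[j,K]=\operatorname{colim}_r\cX_{\tp^r}[j,K]$. By \emph{gluing} we mean using the pullback squares
\[\cX[j',K']=\cX[j,K']\times_{\cX[j,K]}\cX[j',K],\qquad j\le j'\le K+1\le K'+1 .\]

In rank zero $\cR/a=\bS$. Applying $\varphi\colon\cR/a\to\cR/\tau\phi_1a\to\cR/\phi_1$ to $1$ gives a class
\[\theta\in\pi_{0,0}\cX_{\phi_1}[0,\infty]\qquad\text{whenever }m_1(\xi)=1.\]

\subsection{Images in $K$-theory}
Choose the Lubin--Tate coordinate $t$ on the multiplicative formal group with $[p](t)=pt+t^p$. Put
\[z=t^{p-1},\qquad \Phi_1=p+z,\qquad \Phi_{i+1}=\varphi(\Phi_i),\qquad\text{where }\varphi(t)=t\Phi_1 .\]
Use the $K$-theory Thom classes with Euler classes $[p^i](t)$, and record $\chi$ times the Thom class of $\xi$ as $t^{m_0(\xi)}\chi$. Then $a$ becomes $1$, $\phi_i$ becomes $\Phi_i$, and $\psi$ becomes a product $\Psi$. In rank $m$, the map $\varphi$ becomes $g\mapsto\Phi_1^{-m}\varphi(g)$. The class $U_\xi$ becomes
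\[U=\prod_{i\geq1}(\Phi_i/p)^{-m_i(\xi)}\ \in\ 1+(z/p)\Z_p[[z/p]].\]
Note that $\varphi(z/p)\in p\,\Z_p[[z/p]]$.

The $\ell$-cohomology of $B^\xi$ is free on the cells, and $p^iz^j$ has Adams filtration $i+j$. So the image in $\nu\ell\otimes\cX$ of $w\in\pi_{0,f}\cX[0,K]$, which we call its \emph{$\ell$-image}, is a series
\[e(w)=\sum_{0\le j\le K}g_jz^j,\qquad g_j\in\Q_p/\Z_p .\]
For $\cX_\psi$ this is a representative modulo $\Psi$, divided by $\Psi$. For example, $e(\theta)=1/\Phi_1$.

The \emph{weight} of a term $g_jz^j$ is $v(g_j)+j+1$. The weight of $e(w)$ is the least weight of a nonzero term. The \emph{position} of $w$ is the least $j$ with $g_j\neq0$. Since $\Psi$ is $p^r$ times a unit of $\Z_p[[z/p]]$, the homotopy of $\nu\ell\otimes\cX[0,K]$ has no $\tau$-torsion, and its elements of filtration $f$ in stem $0$ are those of weight at least $f$. In particular, the position of $w$ is at least its filtration.

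\begin{lemma}\label{lem:series}
Let $w\in\pi_{0,*}\cX[0,\infty]$ have position $k$, $1\le k<\infty$, and let $g\in z^k\Q_p[[z]]$ represent $e(w)$.
\begin{enumerate}
\item The term $g_jz^j$ has weight at least $k-\max_{k\le i\le j}v(i)$.
\item There is $k^+\geq k$ with $(p-1)(k^+-k)\le v(k^+)$ such that, for every $m\le(p-1)k$, the coefficient of $z^{pk^+-m}$ in $\Phi_1^{-m}\varphi(g)$ is not integral.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $Z=(\log t)^{p-1}=z\prod_i(\Phi_i/p)^{p-1}$, and write $g=\sum_{j\geq k}c_jUZ^j$. As $UZ^j\in z^j(1+(z/p)\Z_p[[z/p]])$, this change of basis preserves lower bounds on weights.

Let $\gamma$ generate $\Z_p^\times$. The Adams operation $\psi^\gamma$ multiplies $UZ^j$ by $\gamma^{(p-1)j}$, and $v(\gamma^{(p-1)j}-1)=1+v(j)$. It fixes $e(w)$, so $(\psi^\gamma-1)g\in z^k\Z_p[[z]]$, where all terms have weight at least $k+1$. Hence
\begin{equation}\label{eq:c}
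v(c_j)+j+1\geq k-v(j),
\end{equation}
which gives (1).

The functions $v(g_j)+pj$ and $v(c_j)+pj$ have the same minimum and the same minimizers. Let $k^+$ be the largest minimizer. The minimum is at most $pk-1$. So $v(g_{k^+})<0$, and \eqref{eq:c} gives $(p-1)(k^+-k)\le v(k^+)$. Now
\[\Phi_1^{-m}\varphi(g)=\sum_j g_jz^j(p+z)^{(p-1)j-m}.\]
The coefficient of $z^{pk^+-m}$ is $g_{k^+}$ plus integer multiples of $p^{p(j-k^+)}g_j$ for $j>k^+$. It therefore has valuation $v(g_{k^+})$.
\end{proof}

\section{Elements near the vanishing line}\label{sec:line}

\subsection{Review of the Adams spectral sequence of the Moore spectrum}
Let $\cM=\bS/\tp=\nu(S/p)$, $P=\F_p[\xi_1,\xi_2,\dots]$ and $Q=\F_p[q_1,q_2,\dots]$. Grading the dual Steenrod algebra by the number of exterior generators gives
\[\pi_{*,*}(\cM/\tau)=\bigoplus_{s,n}H^s(P;Q^n),\]
where $Q^n$ is the part of polynomial degree $n$. A class of internal degree $qu$ has stem $qu-s$ and filtration $s+n$. Here $q_1$ has $u=1$ and $q_2$ has $u=p+1$.

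The May spectral sequence for $H^*(P;\F_p)$ starts from $E(h_{i,j})\otimes\F_p[b_{i,j}]$ \cite[\S3.2]{R}. So $H^s(P;\F_p)$ begins in degree $u=pi$ for $s=2i$, and $u=pi+1$ for $s=2i+1$. It follows that
\begin{equation}\label{eq:vanish}
\pi_{n,f}(\cM/\tau)=0\qquad\text{for }n<qf-1,
\end{equation}
and that $\pi_{qj,j}(\cM/\tau)$ is spanned by $q_1^j$.

\begin{theorem}[Miller \cite{M1,M2}]\label{thm:miller}
For a finite $P$-comodule $H$,
\[q_1^{-1}H^*(P;Q\otimes H)=\F_p[q_1^{\pm1}]\otimes H^*(P/(\xi_i^p);H).\]
In particular, $q_1^{-1}E_2(S/p)=\F_p[q_1^{\pm1}]\otimes E(h_i)\otimes\F_p[b_i]$, where $h_i=h_{i,0}$, $b_i=b_{i,0}$ and $i\geq1$. Up to units and terms of larger $s$, the differential $d_2$ is the derivation with $d_2h_{i+1}=q_1b_i$ that vanishes on the other generators. The localized spectral sequence has $E_3=E_\infty=\F_p[q_1^{\pm1}]\otimes E(h_1)$.
\end{theorem}

We need the range in which localization is an isomorphism; compare \cite{M1,An}. The comodule $(Q/q_1)^{n+1}$ begins in degree $(p+1)(n+1)$. By the long exact sequence for $q_1$, if $H$ is concentrated in nonnegative degrees, then localization is bijective on $H^s(P;Q^n\otimes H)$ when
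\begin{equation}\label{eq:range}
n\geq0\quad\text{and}\quad u\le(p+1)n+ps/2 .
\end{equation}
A localized class with $n<0$ and filtration $f$ has stem at least $(p^2-p-1)f-1$. So $E_2(S/p)$ agrees with its localization in stems at most $(p^2-p-1)f-2$.

Below, $\cX/\tau^\infty$ means $\cX$.

\begin{lemma}\label{lem:moore}
Let $1\le L\le\infty$. The kernel of the $\ell$-image on $\pi_{qj,f}(\cM/\tau^L)$ is zero if $j\le f$. It is killed by $\tau$ if $f\geq4(j-f)+13$.
\end{lemma}
\begin{proof}
The first claim follows from \eqref{eq:vanish} and the statement after it.

For the second, assume $j>f$. The hypothesis gives $qj+1\le(p^2-p-1)(f-2)-2$. So in stems $qj$ and $qj-1$ and filtrations at least $f$, the $E_3$-page injects into its localization. There, every permanent cycle is a $d_2$-boundary plus a multiple of $q_1^j$ or $q_1^{j-1}h_1$. By descending induction on filtration, every homotopy class there is the sum of a class killed by $\tau$ and a multiple of the $\tau$-torsion-free class $v_1^j$ or $v_1^{j-1}\alpha_1$. This settles $L=\infty$.

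For finite $L$, let $o$ be in the kernel. Its boundary in stem $qj-1$ is $\tau$-power torsion, hence killed by $\tau$. So $\tau o$ lifts to $\cM$. The lift is zero modulo $\tau$, so it is a scalar multiple of $\tau^{j-f+1}v_1^j$. Its reduction $\tau o$ is then detected by $\ell$, and so is zero.
\end{proof}

\subsection{Filtering by cells}
The factors of $\psi=\psi_1\cdots\psi_r$ filter $\cX_\psi$ by the modules $\cX_{\psi_1\cdots\psi_i}$. Similarly $\cX_\infty$ is filtered by the $\cX_{\tp^i}$. For finite $K$, the part of $\cX[j_0,K]$ belonging to cell $j$ and factor $i\geq1$ is $\Sigma^{-qj,1-i}\cM$, because each $\psi_i$ restricts to $\tp$ on a cell.

Give this part the index $h=j-i+1$. Let $\Fil^h\cX[j_0,K]$ be the total filtration, built from the parts of index at least $h$. For $h\geq j_0$ it maps to $\cX[h,K]$, compatibly with $A$, and it vanishes for $h>K$.

The $\ell$-homology of each part lies in even stems. So $\Fil^{h+1}\to\Fil^h$ is injective on $\ell$-homology, also modulo $\tau^L$. An $\ell$-class in stem $0$ lies in $\Fil^h$ exactly when it has weight at least $h$.

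The group $\pi_{0,f}$ of a part of index $h$ is $\pi_{qj,f+i-1}\cM$, and $j-(f+i-1)=h-f$. Lemma \ref{lem:moore} therefore gives the following.

\begin{lemma}\label{lem:move}
Every class in $\pi_{0,f}\cX[j_0,K]$ lifts to $\Fil^f$. Suppose that $o\in\pi_{0,f}(\Fil^h/\tau^L)$ has $\ell$-image in $\Fil^{h+1}$. If $h\le f$, then $o$ lifts to $\Fil^{h+1}/\tau^L$. If $f\geq4(h-f)+13$, then $\tau o$ does.\qed
\end{lemma}

Modulo $\tau$, the elements $a$, $\tp$ and $\phi_i$ have stem $0$ and filtration less than $q$, so they are homogeneous with $s=0$. Hence $\pi_{*,*}(\cX[j_0,K]/\tau)$ inherits the grading by $s$, and the maps above respect it. By Theorem \ref{thm:miller}, $H^0(P;Q)=\F_p[q_1]$. Induction over the filtration gives:
\begin{equation}\label{eq:s0}
\text{a class in $\pi_{0,*}(\cX[j_0,K]/\tau)$ with $s=0$ is detected by its $\ell$-image.}
\end{equation}

\subsection{Filtering by blocks}
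In low degrees Lemma \ref{lem:move} is too weak, especially at $p=3$. We improve it by grouping the cells $p$ at a time, which removes $b_1$.

\begin{lemma}\label{lem:block}
Let $\cX$ be $\cX_\infty$, or $\cX_\psi$ with $\phi_1$ not among the factors of $\psi$. Let $K\equiv-m_1(\xi)\pmod p$, and let $y\in\pi_{0,f}\cX[0,K]$ have $e(y)$ of weight at least $f'\geq f$. Assume one of the following.
\begin{enumerate}
\item $K-f\le p^2(p-2)+1$.
\item $p=3$, $f\geq12$ and $K-f\le15$.
\item $p=3$, $f\geq31$, $K-f\le32$ and $K-f'\le18$.
\end{enumerate}
Then $y$, or $\tau y$ in case (3), can be raised to $f'$. Moreover, all of $\pi_{0,f'}(\cX[0,K]/\tau)$ has $s=0$.
\end{lemma}
\begin{proof}
The operation $P^1$ takes cell $j$ to $-(m_1+j)$ times cell $j+1$. Adding negative cells does not change stem $0$. So we may divide the cells into blocks of $p$, on each of which $P^1$ acts freely.

For $i\geq2$ the element $\phi_i$ agrees with $\tp$ modulo $\tau$, since $\varphi$ factors through cell $0$ in mod $p$ homology. So the block with top cell $j$ and the factor $i$ contribute $\Sigma^{-qj,1-i}\cN$, where $\cN$ receives a map from $\cM$ and
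\[\pi_{*,*}(\cN/\tau)=H^*(P;Q\otimes H),\qquad H=\F_p\{1,\xi_1,\dots,\xi_1^{p-1}\}.\]
Filter by $h=j-i+1$ as before.

Consider a nonzero class of $\cN/\tau$ in stem $qj$ and filtration $j-d$, with $s=qc>0$. Its degree satisfies $u-n=d+(q+1)c$. The May spectral sequence for $H^*(P;H)$ omits $h_{1,0}$ and $b_{1,0}$. Of the remaining generators, $h_{1,1}$ and $h_{2,0}$ have degrees $p$ and $p+1$, and all others have degree at least $p^2/2$ per unit of $s$. Thus $u-n\geq2p+1+(s-2)p^2/2$. This gives $d\geq p^2(p-2)+2$, and $d\geq13c-2$ when $p=3$.

In case (1) there are therefore no classes with $s>0$ in stem $0$ and filtration at least $f$. Hence the $\ell$-image is injective on $\pi_{0,f}(\cX[0,K]/\tau^{f'-f})$, which proves the claim.

In cases (2) and (3), consider filtrations at least $f$ and $f-1$ respectively. Then $c\le1$ and $c\le2$ respectively, and \eqref{eq:range} holds. The localization is
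\[\F_3[q_1^{\pm1}]\otimes E(h_2,h_3,\dots)\otimes\F_3[b_2,b_3,\dots],\]
where $h_2,b_2,h_3,b_3,h_4$ have degrees $4,12,13,39,40$. For $d\le33$, the only classes with $s>0$ are $q_1^nb_2^2$ at $d=19$ and $q_1^nh_2h_3b_2$ at $d=24$. This proves case (2) and the last assertion.

In case (3), both of these classes and $q_1^{n-1}h_3b_2$ come from $\cM/\tau$, by \eqref{eq:range}. So the first class is a $d_2$-boundary, and the second supports a nonzero $d_2$.

Put $L=f'-f$. Take a nonzero element of $\cN/\tau^L$ with zero $\ell$-image, and write it as $\tau^ko$ with $o$ in $\cN/\tau^{L-k}$ and $k$ maximal. The reduction of $o$ modulo $\tau$ is a $d_2$-cycle unless $k=L-1$. It is not a $d_2$-boundary unless $k=0$. Since $K-f'\le18$, the second class cannot occur, and the first occurs only for $h-f=19$.

Hence the reduction of $y$ modulo $\tau^L$ lifts to $\Fil^{f+19}$. Now apply $\tau\colon\cX/\tau^L\to\cX/\tau^{L+1}$. This replaces $f$ by $f-1$, so none of the remaining parts contributes. Thus $\tau y$ vanishes modulo $\tau^{L+1}$.
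\end{proof}

\section{Inflation and Adams filtration}\label{sec:inflation}

For $k\geq1$ put $k^*=2k+p$ and $\Lambda(k)=\lfloor\log_3(2k+3)\rfloor$, so that $k^*<p^{\Lambda(k)+1}$. Define $D(k)$ and $D'(k)$ by the following table. Its last three rows are used in the proof of Proposition \ref{prop:inflate}.
\begin{center}
\begin{tabular}{@{}lccccc@{}}\toprule
$k$&$1$--$7$&$8$--$20$&$21$--$50$&$51$--$700$&$>700$\\\midrule
$D(k)$&6&6&9&20&$\lfloor k/30\rfloor$\\
$D'(k)$&2&5&6&13&$\lfloor7\Lambda/2\rfloor+1$\\\midrule
bound on $p(k^+-k)$&0&3&3&6&$3\Lambda/2$\\
$\omega$&3&3&5&11&\\
bound on $\rho$&2&2&3&5&\\\bottomrule
\end{tabular}
\end{center}
The bounds on $p(k^+-k)$ follow from $(p-1)(k^+-k)\le v(k^+)$.

\begin{lemma}\label{lem:numbers}
The function $D$ is nondecreasing, $D'+1\le D$ and $\Lambda\le D$. If $3k'-D'(k')<k-D(k)$, then $\Lambda(k)+D'(k')\le D(k)$.
\end{lemma}
\begin{proof}
For $k\le20$, $k\le50$ and $k\le1091$ we have $\Lambda\le3,4,6$ respectively. In these ranges the hypothesis forces $k'\le7,20,700$, so $D'(k')\le2,5,13$. For $701\le k\le1091$ we have $D'=22$ and $D\geq23$. For $k\geq1092$ we have $9\Lambda/2+1\le D$, and the hypothesis forces $k'\le k$.
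\end{proof}

In this section $\cX$ is either $\cX_\infty$ or $\cX_{\phi_1\psi'}$ with $\psi'=\phi_2\cdots\phi_r$.

\begin{definition}
A class $w\in\pi_{0,f_0}\cX[0,\infty]$ with $f_0\geq1$ and finite position $k$ is \emph{good} if its restriction to $[0,k^*]$ can be raised to a class $y$ of filtration $f\geq k-D(k)$.

For $\cX_{\phi_1\psi'}$ we also require that $y$ be the image of a class of $\cX_{\psi'}$, possibly plus a unit multiple of $\tau^{c-f}\tp^c\iota\theta$ for some $c\geq f$.
\end{definition}

\begin{proposition}\label{prop:inflate}
Let $w$ be good, of position $k$. There are $f^\sharp\geq1$ and $w'\in\pi_{0,*}\cX[k,\infty]$ such that:
\begin{enumerate}
\item $A^kw'$ is $w$ times a power of $\tau$;
\item $\varphi(w')$ can be raised to $f^\sharp$;
\item $F:=f^\sharp+(p-1)k$ satisfies $F\geq pk^+-D'(k)$;
\item $\varphi(w)$ can be raised to $F$.
\end{enumerate}
\end{proposition}

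\begin{proof}
\emph{Step 1: defects.} Let $o\in\pi_{0,*}(\cX[j,k^*]/\tau^L)$ with $L\le k$. For each $b\geq0$ with $L+b\le k$, consider all extensions $O$ of $\tau^bo$ to $\cX[j,\infty]/\tau^{L+b}$. Let $\df(o)$ be the least $n\geq0$ such that $\tau^n\varphi(O)=0$ for all of them. Then:
\begin{itemize}
\item[(a)] $\df(o)\le L$ if $j\le3k/2+4$;
\item[(b)] $\df(Ao)\le\max(0,\df(o)-2)$;
\item[(c)] $\df(o)\le\df(\tau o)+1$.
\end{itemize}
For (a), the class $\tau^LO$ is divisible by $A^{k^*+1-j}$. By \eqref{eq:frob}, its image under $\varphi$ is divisible by $\tau^k$, and so is zero. For (b), gluing writes any extension of $\tau^bAo$ as $AO$, with $O$ extending $\tau^bo$; now use \eqref{eq:frob}. Property (c) is immediate.

In Steps 2 and 3 we construct a lift $y'\in\pi_{0,f_2}\cX[k,k^*]$ of $\tau^{f-f_2}y$ and an integer $f^\sharp=f_2+L\le k$ satisfying (3), such that $y'$ modulo $\tau^L$ has defect $0$. We will have $f_2=f$ if $k\le50$, and $f_2\geq k/2$ otherwise.

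\emph{Step 2: the case $k>700$.} Multiply $y$ by a power of $\tau$ to get $y_0$ of filtration $k-D$. By Lemma \ref{lem:series}, $e(y_0)$ has weight at least $k-\Lambda$. Lemma \ref{lem:move} lifts $\tau^{D-\Lambda}y_0$ to $\Fil^{k-\Lambda}$. The restriction of this lift to $[0,k-1]$ has zero $\ell$-image, so by the same lemma it is killed by $\tau^\Lambda$. Thus $\tau^Dy_0$ lifts to
\[y_1\in\pi_{0,k-2D}\Fil^{k-\Lambda}\cX[k,k^*].\]

Put $L=2D-\Lambda$. Modulo $\tau^L$, the $\ell$-image of $y_1$ is zero. Applying Lemma \ref{lem:move} repeatedly gives classes $o_i$ of $\cX[k+i,k^*]/\tau^L$, for $0\le i\le L$, with
\[o_0=\tau^\Lambda y_1,\qquad \tau o_i=Ao_{i+1}.\]
In all these applications the filtration is at least $k-4D$, and the index exceeds it by at most $6D$. They are legitimate because $k\geq28D+13$.

By (a), $\df(o_L)\le L$. By (b) and (c), $\df(o_i)\le\max(1,\df(o_{i+1})-1)$. So $\df(o_1)\le1$ and $\df(Ao_1)=0$. Take $y'=\tau^{\Lambda+1}y_1$. Then $f^\sharp=k-2\Lambda-1$, which gives (3).

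\emph{Step 3: the case $k\le700$.} Take $\omega$ from the table. Put $\epsilon=1$ if $k>50$, and $\epsilon=0$ otherwise. Let $K$ be the least integer with $K\geq k+\omega-1$ and $K\equiv-m_1\pmod p$. Then $K\le k+\omega+p-2\le k^*$. Put
\[f'=\max\bigl(f,\ k-\max_{k\le i\le K}v(i)\bigr),\qquad \rho=k-f'.\]
The number $\rho$ is bounded as in the table. By Lemma \ref{lem:series}, $e(y)$ has weight at least $f'$ on $[0,K]$.

We claim that on $[0,K]$ the class $\tau^\epsilon y$ can be raised to a class $y_1$ of filtration $f'$ whose reduction modulo $\tau$ has $s=0$. The numerical hypotheses of Lemma \ref{lem:block} hold. Indeed, case (1) applies if $p\geq5$ or $k\le20$. For $p=3$, case (2) applies if $21\le k\le50$, and case (3) applies if $k>50$. This proves the claim unless $y$ has a summand involving $\tp^c\iota\theta$.

If $c\geq f'$, that summand can already be raised as required, since $\tp$ and $\theta$ have $s=0$. We apply Lemma \ref{lem:block} to the other summand.

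If $c<f'$, note that $\Psi'\equiv p^{r-1}\pmod{\Phi_1}$. So $\Psi'e(y)$ is a unit multiple of $p^{c+r-1}/\Phi_1$, all of whose terms have weight $c+r-1$. But $\Psi'e(y)$ has weight at least $f'+r-1$ on $[0,K]$. It therefore vanishes there, which means $K<c+r-1$. By \eqref{eq:vanish}, $\tp^c\iota\theta$ then maps to zero in $\cX/\cX_{\psi'}=\Sigma^{0,1-r}\cR/\phi_1$ on $[0,K]$. So $y$ comes from $\cX_{\psi'}$ on $[0,K]$, and Lemma \ref{lem:block} applies. This proves the claim.

By \eqref{eq:s0}, the restriction of $y_1$ to $[0,k-1]$ is $\tau y_2$ for some $y_2$ of filtration $f'+1$ with zero $\ell$-image. Lemma \ref{lem:move} lifts $y_2$ to $\Fil^{f'+2}$. So $y_2=0$ if $\rho\le2$.

If $\rho\geq3$, then $\rho-2$ further applications give $\tau^{\rho-2}y_2=0$. The $i$th of these has filtration $f'+2-i$ and index $f'+1+i$, so it requires $f'\geq9i+7$. This holds: either $f'\geq18$ and $i=1$, or $f'\geq46$ and $i\le3$.

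Put $f^\sharp=f'-\max(0,\rho-3)$. The table gives (3). We have shown that $\tau^{f'-f^\sharp}y_1$ lifts to $[k,K]$. Put $f_2=\min(f-\epsilon,f^\sharp)$ and $L=f^\sharp-f_2$, so that $L\le D+\epsilon\le2\omega$. Glue $\tau^L$ times this lift to $\tau^{f-f_2}y$, obtaining $y'$. Modulo $\tau^L$ it vanishes on $[k,K]$, so it is divisible by $A^\omega$. By (a) and (b) its defect is $0$.

\emph{Step 4: conclusion.} Let $f_1=\min(f_0,f_2)$. Glue $\tau^{f_2-f_1}y'$ to $\tau^{f_0-f_1}w$, obtaining $w'$. Then (1) holds, and (2) holds because the defect is $0$. If $f_1=f_0$, then (4) follows from \eqref{eq:frob}.

Otherwise $k>50$ and $f_1\geq k/2$. Put $j=f_1-1$. By \eqref{eq:vanish} we can write $w=A^jw_j$, and $\pi_{1,f_1-1}\cX[0,j-1]=0$. Hence $\tau^{f_0-f_1}w_j=A^{k-j}w'$. As $f_0-f_1\le(p-1)j$, equation \eqref{eq:frob} gives
\[\varphi(w)=\tau^{(p-1)k-f_0+f_1}\phi_1^{(p-1)k}A^k\varphi(w'),\]
which proves (4).
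\end{proof}

\section{Multiples of the Thom class}\label{sec:thom}

For $\xi$ of rank zero and $c\geq0$, let $w(\xi,c)\in\pi_{0,c+1}\cX_\infty[0,\infty]$ be the image of $\tp^cU_\xi$. Its position can be much larger than its filtration.

\begin{proposition}\label{prop:thom}
The class $w(\xi,c)$ is zero or good.
\end{proposition}
\begin{proof}
Its $\ell$-image is $g=p^c\prod_i(\Phi_i/p)^{-m_i}$. Suppose this is integral. The $\Phi_i$ and $p$ are distinct primes of $\Z_p[[z]]$, so $\tp^cU_\xi$ is a monomial in $\tp$ and the $\phi_i$. Hence $w(\xi,c)=0$.

Otherwise let $k$ be the position, and put $\Lambda=\Lambda(k)$ and $r=k-c-1$. We use induction on the largest $i$ with $m_i\neq0$. If $r\le\Lambda$, the class is good as it stands. So assume $b:=r-\Lambda\geq1$.

Let $\delta=-m_1$, and let $n\in[0,p^r)$ be its residue modulo $p^r$. In $\Z_p[[z/p]]$ we have $g/p^c\equiv(1+z/p)^\delta$ modulo $p$. Since $\binom\delta n\equiv1\pmod p$, it follows that $v(g_n)=c-n$. If $n>c$, this is a nonintegral term of weight $c+1=k-r$. That contradicts Lemma \ref{lem:series}(1), since $n<p^r$. Therefore $n\le c$.

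Write $\xi=\xi_0+\eta$, where
\[\eta=(\delta-n)(\lambda_0-\lambda_1),\qquad \xi_0=n(\lambda_0-\lambda_1)+\varphi\xi',\]
and $\xi'$ has rank zero. Then
\[w(\xi_0,c)=\phi_1^n\,\varphi\bigl(w(\xi',c-n)\bigr),\]
and the inductive hypothesis applies to $\xi'$.

We next compare $\xi$ with $\xi_0$. The twist $\eta/p^{b-1}$ is divisible by $p^{\Lambda+1}>k^*$. So its mod $p$ Thom class supports no Steenrod operations on the cells $[0,k^*]$, and defines a class on the Adams $E_2$-page. If a class survives to $E_i$, then its $p$th power survives to $E_{i+1}$, by the Leibniz rule. Hence the Thom class of $\eta$ lifts to $\pi_{0,0}(\cR^\eta[0,k^*]/\tau^b)$.

This lift maps to a unit multiple of $U_\eta$. Multiplication by it is an equivalence
\[\cX^{\xi_0}_\infty[0,k^*]/\tau^b\simeq\cX^\xi_\infty[0,k^*]/\tau^b\]
taking $w(\xi_0,c)$ to a unit multiple of $w(\xi,c)$. Since $c+1+b=k-\Lambda\geq k-D(k)$, it suffices to raise $w(\xi_0,c)$ to at least $k-D(k)$.

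By Lemma \ref{lem:series}(1), the $\ell$-image of $w(\xi,c)$ vanishes modulo $\tau^b$ on $[0,k^*]$. So does that of $w(\xi_0,c)$, whose position is therefore at least $k-\Lambda$.

If $w(\xi',c-n)=0$ we are done. Otherwise it is good, say of position $k'$. By Proposition \ref{prop:inflate}(4), we can raise $w(\xi_0,c)$ to $F+n$, where $F\geq pk'^+-D'(k')$. By Lemma \ref{lem:series}(2), its position is at most $pk'^++n$. Thus
\[F+n\geq\max\bigl(3k'-D'(k'),\ k-\Lambda-D'(k')\bigr).\]
This is at least $k-D(k)$ by Lemma \ref{lem:numbers}.
\end{proof}

\section{Proofs of the main theorems}\label{sec:proofs}

\begin{proof}[Proofs of Theorems \ref{thm:main} and \ref{thm:local}]
The function $\chi_C(x)$ is the character of the $K$-theory degree of the geometric $N$-fixed points of $x$. This follows by restricting Thom classes to the fixed set of $g$. So the congruences are necessary. Theorem \ref{thm:main} follows from Theorem \ref{thm:local}, together with Lemma \ref{lem:reduce} at the prime $2$.

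By Lemma \ref{lem:reduce}, it remains to prove sufficiency when $G$ is a cyclic $p$-group, and we may complete at $p$. Power maps of degree prime to $p$ are $p$-local equivalences. So we may assume that $\alpha$ is an integer combination of the $L^{p^j}$.

For each quotient $C_{p^n}$ of $G$, let $\alpha_n$ be the part of $\alpha$ fixed by the kernel. Regard it as a combination of $\lambda_0,\dots,\lambda_n$. Put $\psi_n=\phi_1\cdots\phi_n$ and $\Psi_n=\Phi_1\cdots\Phi_n$. By hypothesis, the $K$-theory degree of $x$ on this quotient is an element
\[\chi_n\in R(C_{p^n})\otimes\Z_p=\Z_p[[t]]/(t\Psi_n).\]

We construct $u_n\in\pi_{0,*}(\cR^{\alpha_n}/a\psi_n)$ with $K$-theory image $\chi_n$. This suffices. Indeed, $BC_{p^n}$ is the sphere bundle of $L^{p^n}$ over $\mathbb CP^\infty$, so inverting $\tau$ maps $u_n$ to $\pi^0(BC_{p^n}^{\alpha_n})$. For $C_{p^n}=G$, the Segal conjecture gives an element of $\pi_\alpha^G\otimes\Z_p$ with the same character as $x$. As $G$ is cyclic, it has the same degrees.

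Put
\[m=m_0(\alpha_n)+1,\qquad \tilde g_n=t^{m-1}\chi_n/\Psi_n .\]
The series $\tilde g_n$ is defined modulo $t^m\Z_p[[t]]$. Let $g_n$ be its class modulo $\Z_p((t))$. If $m\neq1$, the underlying degree $\chi_n(0)$ is zero. In that case $\tilde g_n\in t^m\Q_p[[t]]$, and $g_n$ determines $\chi_n$.

Write $\alpha_{n+1}=b\lambda_0+\varphi\alpha_n$. On nonidentity group elements, $\chi_{n+1}=t^{-b}\varphi(\chi_n)$. Therefore
\begin{equation}\label{eq:rec}
g_{n+1}=\Phi_1^{-m}\varphi(\tilde g_n).
\end{equation}

We construct inductively $w_n\in\pi_{0,*}\cX_{\psi_n}[0,\infty]$, in the twist $\alpha_n+\lambda_n$ modulo $\lambda_0$, with $e(w_n)=g_n$. It will be of one of two types:
\begin{itemize}
\item[(I)] $w_n$ is zero or good;
\item[(II)] the constant term of $g_n$ has valuation $c<0$, and $w_n$ has filtration $c+1$.
\end{itemize}
Start with $w_0=0$. Given $w_n$, we construct $u_n$ and then $w_{n+1}$.

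\emph{Construction of $u_n$.} Suppose $m=1$. The fiber of $\cR/a\psi_n\to\cR/\psi_n$ is a shift in filtration of $\cR/a=\bS$, and $\pi_{-1,*}\bS=0$. So $w_n$ lifts. After multiplying by a power of $\tau$, which is unnecessary in type (II), we can alter the lift so as to add any element of $\Z_p$ to the constant term of its series. We choose $u_n$ to have series $\tilde g_n$.

Suppose $m\neq1$. If $m\le0$, take $a^{-m}w_n$. If $m\geq2$, then the position $k$ satisfies $(p-1)k\geq m$, so $w_n$ has type (I). Take $a^{(p-1)k-m}w'$ with $w'$ from Proposition \ref{prop:inflate}, or take $0$ if $w_n=0$. In each case let $u_n$ be the image under $a\colon\cR/\psi_n\to\cR/a\psi_n$.

\emph{Construction of $w_{n+1}$ in type (I).} If $w_n=0$, put $w^\circ=0$ and $F=\infty$. Otherwise raise $\varphi(w')$ to a class $w''$ of filtration $f^\sharp$, and put
\[w^\circ=\iota\bigl(\phi_1^{(p-1)k-m}A^kw''\bigr).\]
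This class comes from $\cX_{\varphi\psi_n}$ and has filtration $F-m$. Its $\ell$-image is $\Phi_1^{-m}\varphi(g)$, where $g\in z^k\Q_p[[z]]$ represents $g_n$.

If $m\neq1$, let $w_{n+1}=w^\circ$. When $w_n\neq0$, its position lies between $k$ and $pk^+-m$ by Lemma \ref{lem:series}(2). So it is good, by Proposition \ref{prop:inflate}(3) and Lemma \ref{lem:numbers}.

If $m=1$, then $\tilde g_n=c_0+g$ with $c_0\in\Z_p$. Write $c_0=\varepsilon p^c$ with $\varepsilon$ a unit, or put $c=\infty$ if $c_0=0$. Let $w_{n+1}$ be the sum of $w^\circ$ and $\varepsilon\tp^c\iota\theta$, with $\tau$-powers inserted to bring both to filtration $\min(F-1,c)$. If both summands are absent, $w_{n+1}=0$.

If $c<F-1$, the position and the filtration of $w_{n+1}$ both equal $c$. It is then good if $c\geq1$, and of type (II) if $c=0$. If $c\geq F-1$, the position is at least $F-1\geq k$. It is at most $pk^+$, since the coefficient of $z^{pk^+}$ in $\Phi_1g_{n+1}=c_0+\varphi(g)$ is not integral. So $w_{n+1}$ is good, because $D'+1\le D$.

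\emph{Construction of $w_{n+1}$ in type (II).} Here $m\le1$. If $m=1$, let $w_{n+1}$ be the image of $\varphi(u_n)$ under $\cR/\tau a\psi_{n+1}\to\cR/\psi_{n+1}$. It has filtration $c$ in $\cX_{\psi_{n+1}}$, and its constant term has valuation $c-1$. So it has type (II).

Suppose $\delta=-m\geq0$. Put $w^\circ=\phi_1^\delta\varphi(w_n)$, a class of $\cX_{\varphi\psi_n}$, and $w_{n+1}=\iota w^\circ$. With $c_1=c+\delta$, the filtration is $c_1+1$. Up to a unit,
\[p^{-c_1}\Phi_1^\delta\varphi(\tilde g_n)\equiv(1+z/p)^\delta\pmod{p\,\Z_p[[z/p]]},\]
where $\tilde g_n$ is represented in $\Q_p[[z]]$. If $c_1<0$, then $w_{n+1}$ has type (II).

Let $c_1\geq0$. The coefficient of $z^\delta$ is nonintegral and has weight $c_1+1$. So the position $k$ of $w^\circ$ satisfies $1\le k\le\delta$. If $\delta\le k^*$, then Lemma \ref{lem:series}(1) gives $c_1+1\geq k-\Lambda(k)$, and $w_{n+1}$ is good.

Finally let $\delta>k^*$. Since $c\geq-n$, we have $c_1+n>k^*$. So \eqref{eq:infty} and \eqref{eq:vanish} give isomorphisms
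\[\pi_{0,f}\cX_{\varphi\psi_n}[0,k^*]\cong\pi_{0,f}\cX_\infty[0,k^*]\qquad(f\geq c_1+1).\]
In $\cX_\infty[0,k^*]$, the class $\varphi(w_n)$ differs from a unit multiple of $\tp^cU$ by a class coming from
\[\pi_{0,c+1}\cX_\infty[1,k^*]\cong\pi_{-1,c+1}\cR[1,k^*].\]
As $c+1\le0$, this difference can be raised to filtration $0$. By \eqref{eq:vanish}, it is then killed by $\phi_1^\delta$. So on $[0,k^*]$ the class $w^\circ$ corresponds to a unit multiple of $w(\xi,c_1)$, where $\xi$ is its twist. By Proposition \ref{prop:thom}, $w_{n+1}$ is good.

In every case \eqref{eq:rec} gives $e(w_{n+1})=g_{n+1}$. This completes the induction.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:formula}]
On $C=G/C_{p^i}$ with $i<n$, the function $\chi_C(x)$ is Galois equivariant and supported on the generators. Let $\zeta$ be a primitive $p^{n-i}$th root of unity. Such a function is a virtual character exactly when its value at a generator lies in $(\zeta^{p^{n-i-1}}-1)\Z[\zeta]$. This ideal has valuation $1/(p-1)$. The determinant in $\chi_C(x)$ is a unit away from $p$, and has valuation $\sum_{j=i}^{n-1}(m_j-m_{j+1})p^{j+1-n}/(p-1)$. Now apply Theorem \ref{thm:main}.
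\end{proof}

The last proof is suggested by the root invariants $R(p^j)=\alpha_j$ and, for $p\geq5$, $R(\alpha_j)=\beta_j$ \cite{MR}.

\begin{proof}[Proof of Theorem \ref{thm:counter}]
Only $G$ has fixed dimension zero. The only nontrivial congruences come from the four quotients of order $3$, and each requires $2v(\deg_G)\geq8$.

Suppose that $\gamma\in\pi_\alpha^G$ has degree $81$. Let $\chi$ be its image in the torsion-free ring
\[BP^*BG=R/([3]x,[3]y),\qquad R=BP^*[[x,y]].\]
Let $e$ be the product of the Euler classes $x$, $y$, $x+_Fy$ and $x-_Fy$. It is a unit multiple of $xy(x^2-y^2)$. Write $[3]x=xf(x^2)$, and put
\[f=f(x^2),\qquad g=\frac{f(x^2)-f(y^2)}{x^2-y^2},\qquad \bar R=R/(f,g).\]
The $(x,y)$-adic associated graded ring of $\bar R$ is $BP^*/(3,v_1)[x,y]$, so $\bar R$ is a domain. In it the series $[3](T)$ has nine distinct roots. Factoring them out gives $3=\kappa e^2$, with $\kappa\equiv v_2$ modulo $(x,y)$.

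We claim that $\chi=e\kappa^4$. This is meaningful in $BP^*BG$, since $e$ kills $f$ and $g$ there. The class $e^7\chi$ is the image of a Burnside ring element equal to $81$ plus transfers from proper subgroups. Those transfers are killed by $e$, so they vanish in $\bar R$. Hence $\chi'=\chi-e\kappa^4$ vanishes in $\bar R$, and so $e\chi'=0$. Also, $\chi'$ restricts to zero on proper subgroups, so the transfers annihilate it. Thus $81\chi'=e^7\chi\chi'=0$, which proves the claim.

The dual of $BG^\alpha$ is the iterated cofiber of the two Euler classes with images $[3]x$ and $[3]y$, acting on duals of Thom spectra over $(\mathbb CP^\infty)^2$. Apply the two boundary maps to $\gamma$, and restrict to the bottom cell, of dimension $60$. This gives a class in $\pi_{58}S$.

Both cofiber sequences are short exact in $BP^{\wedge i}$-cohomology for all $i\geq1$. By the geometric boundary theorem \cite[\S2.3]{R}, the restriction to the bottom cell of the double algebraic boundary of $\chi$ is a permanent cycle in the Adams--Novikov spectral sequence.

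Multiplication by $e$, and by a unit times $x$ on the left-hand term, maps the sequence $R/f\xrightarrow{g}R/f\to\bar R$ to the sequence $R/[3]x\xrightarrow{[3]y}R/[3]x\to BP^*BG$. So this double boundary is that of $\kappa^4/(fg)$, up to a unit. On the bottom cell it is the double boundary of $v_2^4/(3v_1)$, which is $\beta_4$. But at $p=3$ one has $d_5\beta_4=\pm\alpha_1\beta_1^2\beta_{3/3}\neq0$ \cite{R}. This is a contradiction.
\end{proof}

\section{A few remarks}\label{sec:remarks}

\begin{remark}[Codegrees]
The codegree of a vector bundle is the least positive degree on the bottom cell of a stable map from its Thom spectrum to a sphere. Crabb and Knapp \cite{CK} studied it over projective spaces, where it includes the stable James numbers.

By Propositions \ref{prop:thom} and \ref{prop:inflate}(1), $p^cU_\xi$ is a $p$-adic stable cohomotopy class on every skeleton on which it is integral in $K$-theory. Up to suspension, every complex virtual bundle over $\mathbb CP^N$ is $p$-locally fiber homotopy equivalent to a rank zero combination of the $L^{p^j}$. So the odd part of its codegree equals the $K$-theory lower bound.
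\end{remark}

\begin{remark}[The prime $2$]
Lemma \ref{lem:reduce} at $p=2$ and the description of $\pi_\star^{C_2}/\fN_{C_2}$ in \cite{BXZ} can be combined with Theorem \ref{thm:local}. Together they determine $\pi_\star^G/\fN_G$ integrally whenever all Sylow subgroups of $G$ are cyclic and $4\nmid|G|$. This includes all groups of square-free order.

We do not determine the $2$-local reduced ring of larger cyclic $2$-groups. The complex congruences are not enough at the prime $2$. For $G=C_2$ and four copies of the sign representation they allow degree $8$, whereas the least positive degree is $16$ \cite{La}.
\end{remark}

\end{document}
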